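# Critical resonance and ratcheting on translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-intersecting monotone lattice loops, equivalently honeycomb dimers, at the melting transition on surfaces of any genus. For every translation surface and direction we compute the free energy in the Kenyon–Wilson critical window. It detects bands of closed geodesics, and the winding of the loops solves an explicit concave integer flow problem. On the torus this proves the ratcheting conjecture of Kenyon and Wilson. In the non-resonant regime we prove that the partition function and the loops converge after renormalization by the Teichmüller flow.

## 1. Introduction

Let $S$ be a closed connected surface glued from unit squares by translations. Join the centre of each square to the centres of its east and north neighbours by directed edges of weights $\lambda b$ and $\lambda(1-b)$. A *configuration* is a set of vertex-disjoint directed cycles, weighted by the product of its edge weights. Let $Z$ be the total weight. This is the honeycomb dimer model on $S$, and $\lambda=1$ separates its frozen and liquid phases.

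### Previous results

Kenyon and Wilson [KW] treated rectangular tori with sides of order $n$, with $\lambda=1+O(1/n)$ and aspect ratio within $O(n^{-1/2})$ of a rational resonance. They computed $\log Z$, which has order $\sqrt n$, and showed that the homology class modulo 2 jumps as the parameters vary. They left three main problems.

1. Treat translation surfaces of higher genus. Does $Z$ detect bands of closed geodesics, and what becomes of the jumps?
2. Prove *ratcheting*: the integer winding is determined and advances by one at each jump.
3. Treat irrational tori, such as those with Fibonacci sides.

Hammond and Kenyon [HK] related the torus model at $\lambda=1$ to a random map and deduced $Z\ge2$. For that map they found the orders of magnitude in problem 3: boundedly many cycles, typically of length $n^{4/3}$. Ratcheting requires $\lambda>1$, outside their setting.

Precise finite-size limits are known inside the liquid phase, on tori [BT, KSW] and in higher genus [B]. The infinite-volume Pokrovsky–Talapov law at the transition is known even for weakly interacting dimers [GMRT]. I know of no earlier solution of problems 1 or 2, nor of a scaling limit in problem 3. We give all three.

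### Setting

Use linear coordinates $(t,x)$ in which the east and north steps are
$$e_+=\Big(1,\frac{1-b}\sigma\Big),\qquad e_-=\Big(1,-\frac b\sigma\Big),\qquad \sigma=\sqrt{b(1-b)}.$$
The walk taking these steps with probabilities $b$ and $1-b$ has $x$-increments of mean 0 and variance 1. The steps generate a lattice $\mathbb L$ with $\sigma$ points per unit area. Throughout, $b$ may vary in a compact subset of $(0,1)$. "Horizontal" means the $t$-direction.

A *translation surface* $X$ is a closed connected surface with a finite nonempty set $\Sigma$ of cone points or marked points, and with charts off $\Sigma$ that differ by translations. The *holonomy* of a curve is $\int(dt,dx)$. Square-tiled surfaces are those in which curves between points of $\Sigma$ have holonomy in $\mathbb L$.

We write $X_n\to X$ if, for a triangulation of $X$ by saddle connections, $X_n$ is glued in the same pattern from triangles whose edge vectors converge. We identify $X_n$ with $X$ piecewise affinely.

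Cutting $X$ along its horizontal saddle connections leaves finitely many components [MT]. Each is either an open cylinder $\mathcal C_j$, of circumference $\ell_j$ and width $w_j$, or a minimal component, in which every infinite horizontal half-leaf is dense. Let $X_{\min}$ be the union of the minimal components.

The *flux graph* has a vertex for each component of $X\setminus\bigcup_j\mathcal C_j$ and an edge for each cylinder, directed from bottom to top. The *flux* $r_j$ of a system of loops is its algebraic number of upward crossings of the core of $\mathcal C_j$. The vector $r$ is an integer *circulation*: inflow equals outflow at every vertex.

### The resonant regime

Let $S_n$ be square-tiled with $n^{-1}S_n\to X$. Each $\mathcal C_j$ persists in $S_n$ as a cylinder with core holonomy $(\ell_{j,n},d_{j,n})$. The critical window is
$$n\log\lambda_n\to\mu\in\mathbb R,\qquad -d_{j,n}/\sqrt{2\ell_{j,n}}\to\alpha_j\in\mathbb R.\tag{1}$$
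Every $X$ arises, with all $\alpha_j=0$, by rounding the period coordinates of $nX$ to $\mathbb L$. Any direction can first be made horizontal.

Let $L$ have the logistic density $1/(4\cosh^2(x/2))$. Using the principal branch, with boundary values from above, put
$$E_r(\gamma)=\frac2{3\pi}\operatorname{Im}\mathbb E\,(L-\gamma+i\pi|r|)^{3/2}.$$

**Theorem A.** *Assume (1). For every integer circulation $r$, the total weight $Z_n(r)$ of configurations with flux $r$ satisfies*
$$\frac{\log Z_n(r)}{\sqrt n}\to F(r):=\frac{2\sqrt2}{3\pi}\mu_+^{3/2}\operatorname{Area}(X_{\min})+\sum_j w_j\sqrt{\frac2{\ell_j}}\Big[r_j\alpha_j-E_{r_j}(\mu\ell_j-\alpha_j^2)\Big].$$
*Moreover $n^{-1/2}\log Z_n\to\max_rF(r)$, and the flux maximizes $F$ with probability at least $1-e^{-c\sqrt n}$ for large $n$.*

We will see that $E_r$ is even and strictly convex in $r$. Thus, for $\mu=0$ and all $\alpha_j=0$,
$$\frac{\log Z_n}{\sqrt n}\to\frac{(1-2^{-1/2})\,\zeta(3/2)}{\sqrt{2\pi}}\sum_j\frac{w_j}{\sqrt{\ell_j}}.$$
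The limit is positive exactly when the direction contains a band of closed geodesics.

In higher genus the circulation constraint couples the cylinders. For example, take a three-cylinder surface of genus two, where $r_3=r_1+r_2$. Let $\mathcal C_1,\mathcal C_2$ have identical parameters, and let $\mathcal C_3$ be very wide and prefer flux 1. The maximizers are $(1,0,1)$ and $(0,1,1)$, so exactly one of the two identical cylinders ratchets.

The tori of [KW], with their parameters $p,q,A,\alpha$ fixed, satisfy (1) along subsequences. There is one cylinder, their $\alpha$ is ours, and $m:=\mu\ell=\log A^q$. Flux $r$ means that after one circuit of the $(p,q)$ geodesic a loop is $r$ strands away from where it started.

**Corollary 1 (ratcheting).** *On these tori, with probability tending to one, the flux maximizes $r\alpha-E_r(m-\alpha^2)$ over $r\in\mathbb Z$.*

1. *If $\alpha=0$ or $m\le0$, the maximizer is $0$, so every loop has class $(p,q)$.*
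2. *For fixed $\alpha>0$, it takes the values $0,1,2,\dots$ in order as $m$ increases.*
3. *For fixed $m>0$, it does the same as $\alpha$ increases from $0$. The $k$-th jump satisfies $\pi(k-1)<2\alpha\sqrt m<\pi k$.*

Section 6 also proves the three analytic inequalities conjectured in [KW, §6].

### The non-resonant regime

Define a Brownian loop measure $\nu_Y$ on a translation surface $Y$ as follows. For a homology class with holonomy $(t,x)$, $t>0$, choose a root by area measure. From it, run the graph of a standard Brownian bridge from $(0,0)$ to $(t,x)$. By Fubini's theorem, almost every such path misses $\Sigma$. Keep the path if it closes up in the given class, and weight it by $e^{-x^2/2t}/(t\sqrt{2\pi t})$. Sum over classes and forget the root. Set
$$\mathcal Z(Y,\mu)=\sum_{k\ge0}\frac1{k!}\int \mathbf 1\{\text{the $k$ loops are simple and disjoint}\}\,e^{\mu(t_1+\dots+t_k)}\,d\nu_Y^{\otimes k}.\tag{2}$$

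**Theorem B.** *Suppose $T_n\to\infty$, $T_n\log\lambda_n\to\mu$ and $\operatorname{diag}(T_n^{-1},T_n^{-1/2})S_n\to Y$. Then $Z_n\to\mathcal Z(Y,\mu)<\infty$. The rescaled configuration converges in law, as a finite set of loops in the uniform metric, to the ensemble defined by (2).*

Here $T_n\asymp N^{2/3}$, where $N$ is the number of squares. Up to a dilation, the rescaling is the Teichmüller flow for time $\frac14\log T_n$.

**Corollary 2.** *Let $\lambda=1$.*

1. *Fix $S$ and $b$, and let $S_n$ be the $n\times n$ subdivision of $S$. Then $\sup_nZ_n<\infty$ if and only if $b$ is badly approximable.*
2. *For $b=\frac12$, the partition function of the Fibonacci torus $F_k\times F_{k+1}$ converges along each residue class of $k$ modulo 3. Its rescaled loops converge along each class modulo 6.*
3. *For $b=\frac12$, the lower limit of $Z$ over large rectangular tori is exactly 2.*

Kenyon and Wilson observed numerically that this lower limit is close to 2. We do not treat the scales between Theorems A and B.

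## 2. Determinants and Green functions

For a closed real 1-form $\omega$, let $Z(\omega)$ be the partition function with each configuration $\Gamma$ reweighted by $e^{\int_\Gamma\omega}$. Represent a unitary character $\chi$ of $H_1(S\setminus\Sigma)$ by phases on the edges. Let $P=P_{\chi,\omega}$ be the transition matrix of the walk, with each edge $e$ multiplied by its phase and by $e^{\int_e\omega}$. The first lemma is a form of Kasteleyn's formula.

**Lemma 1.** *For every $\chi$, $|\det(I-\lambda P_{\chi,\omega})|\le Z(\omega)$. Also $Z(\omega)\le C\max_\chi|\det(I-\lambda P_{\chi,\omega})|$, where the maximum is over $\pm1$-valued characters and $C$ depends only on the topology of $S\setminus\Sigma$.*

*Proof.* The determinant is the sum defining $Z(\omega)$ with extra factors $(-1)^{\#\Gamma}\chi(\Gamma)$, where $\#\Gamma$ counts cycles. This gives the first bound.

Johnson's theorem [J] (see [CR] for surfaces with boundary) concerns disjoint simple closed curves and their winding numbers relative to a nonvanishing vector field. It says that $\sum(1+\text{winding number})$ modulo 2 depends only on the total homology class modulo 2. Our cycles have winding number zero relative to $\partial_t$. Hence $(-1)^{\#\Gamma}$ is a function on $H_1(S\setminus\Sigma;\mathbb Z/2)$. Expand it in characters. ∎

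In the rest of this section, *rescaled* refers to the coordinates $(t/T,x/\sqrt T)$, with $T$ large. Assume that:

- the rescaled surface has no saddle connection or closed geodesic shorter than $c_0$;
- $\omega$ and its first derivatives are bounded in rescaled coordinates;
- $\lambda=1+O(1/T)$.

The plane and infinite cylinders are allowed. Constants depend only on these bounds.

The *size* of a path $\mathsf p$ with $t\ge1$ steps is $|\mathsf p|=t/T+\operatorname{osc}(x)/\sqrt T$, where the oscillation is measured on its development in the plane. Put
$$\mathsf m(\mathsf p)=\Pr(\mathsf p)\exp\Big(\int_{\mathsf p}\omega+|\mathsf p|-A_0t/T\Big),\qquad G(u,v)=\sum_{\mathsf p:u\to v}\mathsf m(\mathsf p).$$

**Lemma 2.** *If the constant $A_0$ is large enough, then:*

(a) $\sum_vG(u,v)\le CT$ *and* $\sum_vG(u,v)^2\le CT^{1/2}$, *and likewise for the transpose;*

(b) $\sum_{\mathsf p:u\to u}(1+T/t)^2\,\mathsf m(\mathsf p)\le CT^{-1/2}$;

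(c) $\sum_{\mathsf p:u\to v,\ t\ge\delta T}\mathsf m(\mathsf p)\le C_\delta T^{-1/2}$.

*Proof.* One step changes $\int\omega$ and $x/\sqrt T$ by $O(T^{-1/2})$, with conditional mean $O(1/T)$. So the exponential of any fixed multiple of either, times a suitable $e^{-Ct/T}$, is a supermartingale. By the maximal inequality, for large $A_0$ there is a random variable $M$ with $\mathbb EM^2\le C$ such that $\mathsf m/\Pr\le Me^{-t/T}$ for every initial segment of the walk. This proves the first bound in (a).

Fix $v$ and let $\varrho=c_0/4$. Let $D(\varrho)$ be the set of endpoints of curves from $v$ whose rescaled development stays within $\varrho$ of its start. This is a disc, or a cover of a disc branched at one point. In particular it is simply connected.

Call a path to $v$ *direct* if it stays in $D(\varrho)$. Direct paths have bounded size and bounded $\int\omega$. All direct paths from a given vertex have the same holonomy $(t,x)$, so their total probability is at most the binomial probability
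$$p_t(x)\le Ct^{-1/2}e^{-cx^2/t}.\tag{3}$$
Their contribution $G'$ to $G$ therefore satisfies $G'(v,v)=0$, the bound in (c), and
$$\sum_vG'(u,v)^2\le C\sum_{t\le CT}t^{-1/2}\le CT^{1/2}.$$

Let $\tau_1<\tau_2<\cdots$ be the successive times at which the walk reaches $D(\varrho/2)$ after being outside $D(\varrho)$. Every other path to $v$ consists of a path up to some $\tau_k$ followed by a direct path of rescaled displacement at least $\varrho/3$. By (3),
$$G(u,v)-G'(u,v)\le CT^{-1/2}\sum_k\mathbb E\,Me^{-\tau_k/T}.$$
By Hoeffding's maximal inequality, passing from $D(\varrho/2)$ to the outside of $D(\varrho)$ takes fewer than $\delta T$ steps with probability at most $Ce^{-c/\delta}$. Hence $\mathbb Ee^{-4\tau_k/T}\le Ce^{-ck}$, and $T/\tau_1$ has bounded moments when $u=v$.

Hölder's inequality gives $G-G'\le CT^{-1/2}$. When $u=v$, the same bound holds with the factor $(1+T/\tau_1)^2$ inserted. This proves (a)–(c). For the transpose, reverse the walk. ∎

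Put $s=e^{-A_0/T}$ and
$$K=(\lambda-s)\sum_{t\ge1}s^{t-1}P^t,\qquad B=(I-K)^*(I-K)-I.$$
Then $I-\lambda P=(I-sP)(I-K)$. For a real polynomial $Q$, define
$$H_Q(u)=\operatorname{Re}\big[\log(I-sP)\big](u,u)+\tfrac12\big[B+B^2Q(B)\big](u,u).$$

**Lemma 3.** *We have $\|B\|\le C_0$, the rows of $K$ have squared norm $O(T^{-3/2})$, and $H_Q(u)=O_Q(T^{-3/2})$. Dropping paths of size greater than $R$ from the series for $K$ and $\log(I-sP)$ changes $H_Q(u)$ by $O_Q(e^{-R}T^{-3/2})$.*

*On a finite surface, if $\log(1+x)\le x+x^2Q(x)$ on $(-1,C_0]$, then*
$$\log|\det(I-\lambda P)|\le\sum_uH_Q(u).\tag{4}$$

*Proof.* We have $|K|\le CG/T$ entrywise. By Lemma 2(a) and Schur's test, $K$ is bounded, and its rows and columns have norm $O(T^{-3/4})$. So every word of length at least two in $K,K^*$ has diagonal entries $O(T^{-3/2})$. Lemma 2(b) gives the same bound for $K$ and $\log(I-sP)$. The factor $e^{|\mathsf p|}$ in $\mathsf m$ gives the truncation error. Finally, $\log|\det(I-K)|=\frac12\operatorname{tr}\log(I+B)$. ∎

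The case $Q=0$ is Carleman's inequality. With Lemma 1 it shows that a surface with $N$ squares satisfies
$$\log Z\le C(1+NT^{-3/2}).\tag{5}$$

## 3. One cylinder

For real $\gamma,y$ and $|\zeta|=1$, define
$$\Phi_\zeta(y)=\frac1{2\pi}\int_{\mathbb R}\log\big|1-\zeta e^{\gamma+(y+iu)^2}\big|\,du,\qquad \Phi=\max(\Phi_{+1},\Phi_{-1}).$$
These functions are continuous, and $\Phi_{\pm1}$ are even in $y$. The $\Phi_{\pm1}$ are the integrals of [KW] divided by $2\pi$. Put
$$f_r(y)=ry-E_r(\gamma),\qquad D_r=E_r-E_{r-1},\qquad g_k=\operatorname{Re}\sqrt{-\gamma+i\pi k}\quad(k\ge0).$$

**Lemma 4.** *The sequence $E_r$ is strictly convex, and $D_k<g_k<D_{k+1}$ for $k\ge0$. On $[g_{k-1},g_k]$, the two functions $\Phi_{\pm1}$ are $f_{k-1}$ and $f_k$, the odd index belonging to $\Phi_{+1}$. Everywhere, $\Phi=\max_{r\in\mathbb Z}f_r$.*

*Proof.* For real $r>0$,
$$\partial_rE_r=\mathbb E\operatorname{Re}\sqrt{L-\gamma+i\pi r}.\tag{6}$$
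This is positive and strictly increasing in $r$, which gives strict convexity.

Let $g_{k-1}<y<g_k$. The parabola $z=\gamma+(y+iu)^2$ runs counterclockwise around the cut $(-\infty,\gamma]$. It encloses $i\pi j$ exactly when $|j|\le k-1$. For $\zeta=\pm1$, the number $r$ of enclosed zeros of $1-\zeta e^z$ is therefore $k-1$ or $k$, and $\zeta=(-1)^{r+1}$.

A continuous branch $\Lambda$ of $\log(1-\zeta e^z)$ increases by $2\pi ir$ along the parabola. Since $iu=\sqrt{z-\gamma}-y$, two integrations by parts give
$$2\pi\Phi_\zeta(y)=-\operatorname{Re}\int u\,d\Lambda=2\pi ry+\frac23\operatorname{Im}\int(z-\gamma)^{3/2}\frac{-\zeta e^z}{(1-\zeta e^z)^2}\,dz.$$
Deform the parabola to the boundary of the strip $|\operatorname{Im}z|<\pi r$, which encloses the same poles. On those two lines the last fraction is the logistic density. The last term becomes $-2\pi E_r$, so $\Phi_\zeta=f_r$.

For $k\ge1$, continuity of $\Phi_{\pm1}$ gives $f_{k-1}(g_k)=f_{k+1}(g_k)$, that is, $g_k=(D_k+D_{k+1})/2$.

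If $\gamma\ge0$, then $g_0=0$ lies between $D_0=-D_1$ and $D_1$. If $\gamma<0$ and $|y|\le g_0$, expanding the logarithm gives
$$\Phi_{\pm1}(y)=-\frac{\operatorname{Li}_{3/2}(\pm e^\gamma)}{2\sqrt\pi}.$$
So $\Phi_{+1}<0<\Phi_{-1}=f_0$ there. At $y=g_0$ this says $f_1<f_0$, that is, $g_0<D_1$.

The last assertion follows because $f_r$ is the largest of the lines exactly on $[D_r,D_{r+1}]$. ∎

Fix one cylinder in (1), drop its index, and put $\gamma=\mu\ell-\alpha^2$. On the infinite cylinder $\mathbb L/\mathbb Z(\ell_n,d_n)$, take
$$\omega=y\sqrt{2/\ell_n}\,dx',\qquad x'=x-td_n/\ell_n,\qquad \chi(\text{core})=\zeta.\tag{7}$$
Fourier analysis diagonalizes $P$. For each $\kappa\in[-\pi\sigma,\pi\sigma)$, its symbol $\hat P$ takes the $\ell_n$ values solving
$$(\lambda\hat P)^{\ell_n}=\zeta\lambda^{\ell_n}\varphi(z)^{\ell_n}e^{-zd_n},\qquad z=y\sqrt{2/\ell_n}+i\kappa,\tag{8}$$
where $\varphi$ is the moment generating function of one $x$-increment. The product of $1-\lambda\hat P$ over these values is $1-(\lambda\hat P)^{\ell_n}$.

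With $\kappa=u\sqrt{2/\ell_n}$, the right side of (8) is $O(e^{-cu^2})$ and converges locally uniformly to $\zeta e^{\gamma+(y+\alpha+iu)^2}$. Call $(y,\zeta)$ *regular* if this limit never equals 1. For $\zeta=\pm1$ this excludes only a discrete set of $y$. For regular pairs, the mean $\langle\cdot\rangle$ over the dual group satisfies
$$\big\langle\log|1-\lambda\hat P|\big\rangle=\frac1{\sigma\ell_n}\sqrt{\frac2{\ell_n}}\,\big(\Phi_\zeta(y+\alpha)+o(1)\big).\tag{9}$$

**Lemma 5.** *Let $W\in\sigma^{-1}\mathbb Z$ with $W\asymp n$, and put $W'=W\sqrt{2/\ell_n}$. On the torus $\mathbb T$ with periods $(\ell_n,d_n)$ and $(0,W)$, for each fixed $r$,*
$$\log Z_{\mathbb T}(r)=W'\big(r\alpha-E_r(\gamma)+o(1)\big).$$

*Proof.* On $\mathbb T$, the frequency $\kappa$ runs over a coset of $(2\pi/W)\mathbb Z$. For regular pairs, Riemann sums give $\log|\det(I-\lambda P)|=W'(\Phi_\zeta(y+\alpha)+o(1))$. By Lemma 1, for $y$ outside a discrete set,
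$$\log\sum_{r'}Z_{\mathbb T}(r')e^{yr'W'}=W'\big(\Phi(y+\alpha)+o(1)\big).$$
Choose $y+\alpha\in(D_r,D_{r+1})$, where $\Phi$ is affine with slope $r$. Chernoff's bound, using nearby values of $y$, shows that the terms with $r'\ne r$ are negligible. ∎

The first inequality of Lemma 1, applied to $\mathbb T$, and continuity also give
$$\Phi_\zeta\le\Phi\qquad\text{for all }|\zeta|=1.\tag{10}$$

## 4. Theorem A: the upper bound

We use a magnetic field, as in [KOS], and majorize the logarithm by polynomials, as in [L]. Take $T=n$. Choose numbers $y_j$ that are regular for both signs. In the $j$-th cylinder of $S_n$, let $\omega$ be (7) with $y=y_j$, cut off smoothly as a function of $x'$ within distance $O(\sqrt n)$ of the boundary. Let $\omega=0$ elsewhere. Section 2 applies.

**Localization.** Fix $Q$, $R$ and a sign character $\chi$. The truncated value of $H_Q(u)$ depends only on a rescaled neighbourhood of $u$ of radius $O_Q(R)$.

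For all but $o(n^2)$ vertices of a cylinder, this neighbourhood agrees, up to gauge, with the one in the model (7). Almost every point of $X_{\min}$ is the centre of an embedded horizontal rectangle of any prescribed length, and this rectangle persists in $n^{-1}S_n$. So for all but $o(n^2)$ of the other vertices, the neighbourhood agrees with the one in the plane with $\omega=0$.

Letting $R\to\infty$ in Lemma 3, we may replace every $H_Q(u)$ in (4) by its model value, with total error $o(\sqrt n)$.

**The model values.** Fix $M$ large and $\epsilon$ small. Choose $Q$ above, and within $\epsilon$ of, the continuous function
$$x^{-2}\big(\max\{\log(1+x),-M\}-x\big)\quad\text{on }[-1,C_0].$$
In each model $1-\hat K=(1-\lambda\hat P)/(1-s\hat P)$, and $\langle|\hat K|^2\rangle\le Cn^{-3/2}$ by Parseval. Hence
$$H_Q\le\big\langle\log|1-\lambda\hat P|\big\rangle+\Big\langle\Big(\log\Big(1+\frac C{n|1-\lambda\hat P|}\Big)-\frac M2\Big)_+\Big\rangle+C\epsilon n^{-3/2}.\tag{11}$$

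On a cylinder, regularity and (8) give $|1-\lambda\hat P|\ge c/n$. The middle term vanishes for large $M$, and the first term is (9).

In the plane, $\hat P=e^{i\theta}\varphi(i\kappa)$, with $\theta$ and $\kappa$ uniform. The middle integrand vanishes unless $|\kappa|\le Cn^{-1/2}$, and $|1-\lambda\hat P|\ge c|\arg\hat P|$. So the middle term is at most
$$Cn^{-3/2}\int_{\mathbb R}\big(\log(1+C/|v|)-M/2\big)_+\,dv,$$
and this integral tends to zero as $M\to\infty$. By Jensen's formula, the first term is
$$\frac1{2\pi\sigma}\int\log_+|\lambda\varphi(i\kappa)|\,d\kappa=\frac{n^{-3/2}}\sigma\Big(\frac{2\sqrt2}{3\pi}\mu_+^{3/2}+o(1)\Big).$$

**Conclusion.** Put $a_j=w_j\sqrt{2/\ell_j}$, and let $\Phi^{(j)}$ be $\Phi$ with $\gamma=\mu\ell_j-\alpha_j^2$. Sum over vertices, use Lemma 1, and let $\epsilon\to0$ and $M\to\infty$:
$$\limsup\frac{\log Z_n(\omega)}{\sqrt n}\le\frac{2\sqrt2}{3\pi}\mu_+^{3/2}\operatorname{Area}(X_{\min})+\sum_ja_j\Phi^{(j)}(y_j+\alpha_j).\tag{12}$$
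A configuration of flux $r$ has $\int\omega=\sqrt n\sum_j(a_j+o(1))y_jr_j$. Choosing $y_j+\alpha_j\in(D_{r_j},D_{r_j+1})$ gives
$$\limsup n^{-1/2}\log Z_n(r)\le F(r).$$

Applying (12) to one vector $y$ in each open orthant bounds the total weight of $\{\max_j|r_j|>R\}$ by $e^{(C-cR)\sqrt n}$. So only finitely many fluxes matter, and all of Theorem A will follow from the matching lower bound.

## 5. Theorem A: the lower bound

Fix a circulation $r$ and a density $\rho>0$. Rescaled coordinates are $(t/n,x/\sqrt n)$. We first fill $S_n$ with evenly spaced closed curves of flux $r$ and let lattice paths follow them. Inside each cylinder we then substitute a configuration cut from a torus.

### Step 1: forms adapted to the flow

Choose a base point on each horizontal saddle connection of $X$ and in each minimal component. Let $\mathcal I$ be the union of the open vertical segments of length $2\epsilon$ centred at these points. Fix $s_0>0$ so that, for small $\epsilon$, the *boxes* $[-s_0,s_0]\times[-2\epsilon,2\epsilon]$ about the base points are embedded, disjoint, and miss $\Sigma$.

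**Claim.** There are smooth closed forms $\xi_i$ on $X$, with integer periods and vanishing near $\Sigma$, such that:

- their classes form a basis of $H^1(X;\mathbb R)$;
- the vectors of core periods of $\xi_1,\dots,\xi_\beta$ are the fundamental cycles of a fixed spanning tree of the flux graph, and the other $\xi_i$ have zero core periods;
- $|\xi_i(\partial_t)|\le C$ independently of $\epsilon$, and $\xi_i(\partial_t)=0$ on $X_{\min}$ outside the boxes.

*Proof.* Let $U$ be the set of points whose horizontal leaf meets $\mathcal I$. It consists of $X\setminus(\Sigma\cup\bigcup_j\mathcal C_j)$ and collars of width $\epsilon$ in the cylinders. Its components correspond to the vertices of the flux graph. By the exact sequence of the pair $(X,U\cup\Sigma)$, curves in $U$ span the homology classes of zero flux.

Every sufficiently short vertical segment near a given point of $U$ slides horizontally into $\mathcal I$. So paths in $U$ can be deformed to consist of horizontal segments and subsegments of $\mathcal I$. A closed path of this kind that visits a component of $\mathcal I$ twice splits in homology into two with fewer visits. The zero-flux classes are therefore spanned by such curves visiting each component at most once.

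Each fundamental cycle is realized by a similar curve, with one additional vertical segment inside each cylinder it crosses. Choose a homology basis from these curves.

Average the current of each basis curve over its translates, using a smooth product density on $[-s_0,s_0]\times[-u_0,u_0]$. Keep the first factor fixed, and take $u_0$ so small that the translates miss $\Sigma$ and the vertical segments stay in their boxes or cylinders. This gives a smooth Poincaré dual form. Only vertical segments contribute to its value on $\partial_t$, and each contributes a bounded amount. ∎

### Step 2: guide curves

Transport the $\xi_i$ to $S_n$, and write $[\rho n^{-1/2}dx]=\sum_i\theta_i[\xi_i]$. By (1), $\theta_1,\dots,\theta_\beta$ are bounded independently of $n$ and $\epsilon$. Choose integers $z_1,\dots,z_\beta$ so that $\sum_{i\le\beta}z_i\xi_i$ has core periods $-r$. For $i>\beta$, let $z_i$ be the integer nearest to $\theta_i$. Then
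$$dh=\rho n^{-1/2}dx+\sum_i(z_i-\theta_i)\xi_i$$
has integer periods, so it defines $h:S_n\to\mathbb R/\mathbb Z$.

In rescaled coordinates, $\partial_xh=\rho+o(1)$ and $|\partial_th|\le C$, with $C$ independent of $\epsilon$ for large $n$. On $X_{\min}$ outside the boxes, $\partial_th=o(1)$.

Put $\eta=1/(4|\Sigma|)$, and add a constant so that $h(\Sigma)$ is at distance at least $2\eta$ from 0. The set $\{h=0\}$ is a union of disjoint closed *guide curves*, locally graphs over $t$. They have total flux $r$, and their *tubes* $\{|h|<\eta\}$ are disjoint and miss $\Sigma$. A *window* is the cross-section $\{|h|<\eta/2\}$ of a tube at an integer time. It contains $\asymp\sqrt n$ vertices.

We use two estimates.

**Single arcs.** Consider a guide arc of duration $un$, with $u\ge c$. Between any two vertices of its end windows, the paths inside the tube have total weight at least
$$n^{-1/2}e^{-Cu}.\tag{13}$$
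For bounded $u$ this follows from the local limit theorem and the invariance principle for bridges. For general $u$, concatenate and sum over intermediate windows.

**Bundles.** Consider $k$ adjacent guide arcs over a common time interval of length $\tau n$, with $\tau\ge1$, in a region where $\partial_th=o(1)$. They lie in a strip $i+\frac12<h<i+k+\frac12$ of rescaled width $k/\rho+o(1)$. From any vertices in the initial windows, the disjoint $k$-tuples of paths in this strip that end in the final windows have total weight at least
$$c_k\exp\Big(\tau\sum_{j=1}^k\Big(\mu-\frac{\pi^2\rho^2j^2}{2k^2}\Big)\Big)\tag{14}$$
for large $n$. Indeed, by Donsker's theorem it suffices to consider Brownian motions. By the Karlin–McGregor determinant formula [KM], $k$ non-colliding Brownian motions in an interval of length $k/\rho$ have lowest Dirichlet eigenvalue $\sum_{j\le k}\pi^2\rho^2j^2/2k^2$. The ground state is positive, and the windows lie in a compact subset of the chamber.

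### Step 3: blocks from a torus

Fix a cylinder and drop its index. By reflection, suppose its flux $r$ is nonnegative. Take $\mathbb T$ from Lemma 5 with $W\sim(w-2\delta)n$. Cut a nonempty configuration of flux $r$ at time 0 and lift it. This gives ordered strands $x_i:[0,\ell_n]\to\mathbb R$, $i\in\mathbb Z$, with
$$x_{i+J}=x_i+W,\qquad x_i(\ell_n)=x_{i+r}(0)+d_n$$
for some $J\ge1$. Call a strand *tame* if
$$|x_i(t)-x_i(t')|\le n^{0.4}+n^{-0.3}|t-t'|\quad\text{for all }t,t'.$$
By Hoeffding's inequality, a free walk fails to be tame with probability at most $e^{-cn^{0.1}}$.

We have $\sum_{i=1}^J(x_i(\ell_n)-x_i(0)-d_n)=rW$. Drop the disjointness condition, tilt exponentially, and apply Cauchy–Schwarz to each strand. For every fixed $y$, the nonempty configurations with no tame strand have weight at most
$$e^{-yrW/\sqrt n}\sum_{J\ge1}\big(C_y\,n\,e^{-cn^{0.1}/2}\big)^J.$$
This is $o(Z_{\mathbb T}(r))$. For $r>0$, take $y$ large and use Lemma 5. For $r=0$, use $Z_{\mathbb T}(0)\ge1$.

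In each remaining nonempty configuration, label a tame strand $x_1$. Translate so that it starts at a fixed vertex $(0,x_*)$, at height about $\delta n$ in the cylinder of $S_n$. Call $(x_1,\dots,x_J)$ a *block*, and allow the empty block when $r=0$. This map is at most $\sigma W$-to-one, so the blocks have total weight at least $cZ_{\mathbb T}(r)/n$.

### Step 4: inserting a block

Cut the guide curves in this cylinder into strands over $[0,\ell_n]$. Erase those starting in $[x_*-C_1n^{0.7},\,x_*+W+C_1n^{0.7}]$, where $C_1$ is large, and insert the block. The block lies between the tame curves $x_1$ and $x_1+W$, so it misses the remaining tubes. If $r=0$, nothing more is needed.

Suppose $r>0$. Tameness gives $x_{r+1}(0)-x_1(0)=O(n^{0.7})$, so $r<J$. At the top, the block has $r$ loose ends, at the points $(0,x_{J+i}(0))$ for $1\le i\le r$. They lie at most $O(n^{0.7})$ above $x_*+W$. We join them, in order, to arbitrary vertices in the final windows of the top $r$ erased strands.

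The $i$-th connector first takes $i\lceil C_2n^{0.4}\rceil$ steps $e_+$. It then stays within $n^{0.4}$ of the straight line to its target. For large $C_1$, these lines have slopes between $2n^{-0.3}$ and $Cn^{-0.3}$. For large $C_2$ there are no collisions, for the following reasons.

- A path taking only steps $e_+$ cannot be caught from below.
- After its initial phase, each connector stays above $x_1+W$, by tameness. It therefore stays above the block.
- Consecutive lines are more than $3n^{0.4}$ apart at both ends of their common time interval, hence throughout.
- The next remaining guide strand has slope $O(n^{-1/2})$, and its tube ends at least $c\sqrt n$ above the targets. So the connectors stay below that tube.

Each connector has total weight at least $e^{-Cn^{0.4}}$. To see this, pin it to the vertex nearest its line about every $n^{0.7}$ steps. Each of the $O(n^{0.3})$ pieces has probability at least $e^{-Cn^{0.1}}$, by Stirling's formula. Each resulting bridge stays within $n^{0.4}/2$ of its chord with probability tending to one.

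The bottom connectors are constructed in the same way after a rotation by $\pi$. The flux remains $r$, as one sees along a core curve near the boundary of the cylinder.

### Step 5: counting

Cut $X_{\min}$ minus the boxes along the leaves through $\Sigma$ and through the corners of the boxes, up to their first meetings with a box. This gives finitely many horizontal rectangles with left sides on the boxes. Their total height is $O(\epsilon)$. Hence $X_{\min}$ contains finitely many disjoint closed rectangles of length $\tau+2$, missing $\Sigma$ and the boxes, that cover all but $O(\epsilon\tau)$ of its area.

In the middle length $\tau$ of each rectangle, group the guide arcs into bundles of $k$. Treat what remains of the guide curves as single arcs, cutting any intact closed curve once. Each single arc has duration at least $cn$; for a closed curve this holds because it is not contractible. Comparing the areas of the tubes shows that the single arcs have total duration $O\big((\tau^{-1}+\epsilon\tau+\delta)n^{3/2}\big)$.

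Now sum over blocks, connectors, paths, and vertices in the windows at the cut points. Different choices give different configurations of flux $r$. Every arc of a bundle is followed by a single arc, and (13) does not depend on the endpoints. So we can first sum over the final vertices of the bundles, using (14). The final window of each single arc then cancels its factor $n^{-1/2}$. With Lemma 5 this gives
$$\liminf\frac{\log Z_n(r)}{\sqrt n}\ge\Big(\mu\rho-\frac{\pi^2\rho^3}6\Big)\operatorname{Area}(X_{\min})+\sum_ja_j\big[r_j\alpha_j-E_{r_j}(\mu\ell_j-\alpha_j^2)\big]-C\Big(\frac1k+\frac{C_k}\tau+\epsilon\tau+\delta\Big).$$
Let $\delta,\epsilon\to0$, then $\tau\to\infty$, then $k\to\infty$. Finally,
$$\sup_{\rho>0}\Big(\mu\rho-\frac{\pi^2\rho^3}6\Big)=\frac{2\sqrt2}{3\pi}\mu_+^{3/2}.$$
This proves Theorem A. ∎

## 6. The Kenyon–Wilson conjectures

**Proof of Corollary 1.** Take $\alpha\ge0$ and $\gamma=m-\alpha^2$. The maximizer is $k$ when $D_k(\gamma)<\alpha<D_{k+1}(\gamma)$.

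If $\alpha=0$ or $m\le0$, then $\alpha\le g_0<D_1$, so the maximizer is 0. Disjoint directed loops on a torus share one primitive class, so zero flux forces the class $(p,q)$. This proves part 1. By (6), for $k\ge1$ the function $D_k(\gamma)$ decreases strictly from $\infty$ to $0$. This proves part 2.

For $m>0$, the parabola of Lemma 4 with $y=\alpha$ meets the imaginary axis at $\pm2i\alpha\sqrt m$. So $\alpha-g_k$ has the sign of $2\alpha\sqrt m-\pi k$. By Lemma 4, the equation $\alpha=D_k(m-\alpha^2)$ has a solution in the interval stated in part 3, and none outside it. It remains to prove uniqueness.

Put $h=\pi(k-\frac12)$ and $a_h(x)=\operatorname{Re}\sqrt{x+ih}$. Integrate (6) over $[k-1,k]$ and move each line of integration to height $h$. Since
$$\int_{-1/2}^{1/2}\frac{dr}{4\cosh^2((v-i\pi r)/2)}=\frac1{\pi\cosh v},$$
we obtain
$$D_k(-x)=\int_{\mathbb R}\frac{a_h(x+v)}{\pi\cosh v}\,dv=U(x).$$
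Here $U$ is the Poisson extension to the strip $|\operatorname{Im}z|<\pi/2$ of the boundary values $a_h(\operatorname{Re}z)$. With $x=\alpha^2-m$, we must show that $\Psi(z)=U(z)-\operatorname{Re}\sqrt{z+m}$ has at most one zero on $(-m,\infty)$.

The function $\Psi$ is bounded and harmonic on the strip slit along $(-\infty,-m]$, and it is positive on the slit. The inverse of $a_h$ is $a\mapsto a^2-h^2/4a^2$. So on the two sides of the strip, $\Psi$ has the sign of
$$\frac{h^2-\pi^2/4}{4a_h(x)^2}-m.$$
This is positive on a left half-line, empty if $k=1$, and negative beyond it.

Map the slit strip symmetrically onto the upper half-plane, sending $(-m,\infty)$ to $i(0,\infty)$ and $-m$ to $0$. The boundary values $\psi(v)$ are positive for $0<|v|<v_0$ and negative for $|v|>v_0$, for some $v_0$. The value of $\Psi$ at $iy$ has the sign of
$$\int\psi(v)\,\frac{v_0^2+y^2}{v^2+y^2}\,dv,$$
which is strictly decreasing in $y$. This proves uniqueness. ∎

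The three inequalities conjectured in [KW, §6] also follow. Their formulas are the functions $\Phi_{\pm1}(\alpha)$ with $\gamma=m-\alpha^2$.

*Where one formula is singular, the other is strictly larger.* Singularities occur at $|\alpha|=g_k$. For $k\ge1$, the singular formula equals $f_{k-1}=f_{k+1}$ and the other equals $f_k$, which is larger by strict convexity. For $k=0$ the claim is $g_0<D_1$.

*The variance formula is strictly positive.* It is a positive multiple of
$$-E_r''(\gamma)=-\frac1{2\pi}\operatorname{Im}\mathbb E(L-\gamma+i\pi|r|)^{-1/2}>0.$$
Together, these two facts rule out exceptions 2 and 3 in the Gaussian limit theorem [KW, Theorem 2].

*For $m>0$, $\Phi(\alpha)$ exceeds its limit $\frac2{3\pi}m^{3/2}$ as $\alpha\to\infty$.* By Jensen's formula, this number is the mean of $\Phi_\zeta(\alpha)$ over $|\zeta|=1$. By (10), it suffices to show that $\Phi_\zeta(\alpha)$ is not constant in $\zeta$. For one value of $\zeta$, the function $1-\zeta e^{\gamma+(\alpha+iu)^2}$ has a simple zero $u_0=\sqrt m$. As $\arg\zeta$ varies, this zero moves with non-real velocity $-1/(2(\alpha+iu_0))$. Each such zero contributes $\frac12|\operatorname{Im}u_0|$ plus a smooth function to $\Phi_\zeta$. Hence $\Phi_\zeta$ has a corner.

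## 7. The non-resonant regime

**Proof of Theorem B.** Write $T=T_n$. Section 2 applies with $\omega=0$, and $N=(\sigma\operatorname{Area}Y+o(1))T^{3/2}$. Give each rooted closed path of $t$ steps the mass $\Pr(\mathsf p)/t$, rescale it, and forget the root. Call this measure $\nu_n$. A simple cycle has mass $\Pr(\mathsf p)$. So $Z_n$ is exactly (2), with $\nu_n$ and $T\log\lambda_n$ in place of $\nu_Y$ and $\mu$.

*Long configurations.* By (5), the partition functions at fugacity $\lambda_ne^{1/T}$ are bounded. Hence configurations of total rescaled duration greater than $M$ have weight at most $Ce^{-M}$. It suffices to prove convergence with the total duration restricted to be at most $M$, where $M$ is not a period of $dt$ on $Y$.

*Reduction to finitely many classes.* By Lemma 2(b), loops of duration at most $M$ have $\nu_n$-mass at most $C_M$. Those of duration at most $\delta$ have mass $O(\delta)$.

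Consider loops of duration in $[\delta,M]$ with a stretch of duration $\theta<\delta/4$ on which the rescaled $x$-coordinate oscillates by more than $c_0/8$. A fraction at least $\delta/(5M)$ of the roots place that stretch in the first $\delta/2$ units of time. By the Markov property and Lemma 2(c), these loops have mass at most $C_{\delta,M}$ times the probability of such a stretch for the free walk in that time. This probability tends to zero with $\theta$, uniformly in large $n$.

Every other loop is a concatenation of boundedly many arcs, each lying in a set $D(\varrho)$. It is therefore homotopic to a curve of bounded length. So finitely many homology classes carry all but an arbitrarily small amount of the mass.

*Convergence in one class.* Suppose the rescaled holonomy of the class tends to $(t,x)$, with $t>0$. By the local limit theorem, the mass per root of all paths with that holonomy is
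$$(1+o(1))\,\frac{T^{-3/2}}\sigma\cdot\frac{e^{-x^2/2t}}{t\sqrt{2\pi t}}.$$
The roots, weighted by $T^{-3/2}/\sigma$, converge to area measure. The developed paths converge to Brownian bridges. For a path that misses $\Sigma$, closing up in the given class, and failing to do so, are both stable under small changes of the root, the bridge and the surface. Hence $\nu_n\to\nu_Y$ weakly on loops of duration at most $M$.

*Disjointness.* Being simple and disjoint is an open condition on loops that are locally graphs over $t$ and miss $\Sigma$. If two Brownian arcs meet, whether on one loop or on two, then almost surely they cross. Indeed, given the endpoints of two short arcs in a common chart, their difference is a Brownian bridge, which changes sign if it hits zero. Crossing is an open condition, and crossing lattice paths share a vertex.

So the indicator in (2) is almost everywhere continuous, and each term converges. The $k$-th term is at most $C_M^k/k!$, so the sum converges too. The same argument applies with a bounded continuous test function inserted. ∎

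**Proof of Corollary 2.**

*Part 1.* A vector of $\mathbb L$ has the form $(t,x)=(t,(i-bt)/\sigma)$ with $i,t\in\mathbb Z$. With $T=n^{4/3}$, a holonomy vector $(t,x)$ of $S$ becomes $(tn^{-1/3},xn^{1/3})$ in the rescaled $S_n$. If $b$ is badly approximable, these vectors stay away from zero, and (5) bounds $Z_n$.

Otherwise, for every $\epsilon>0$ there is a primitive vector with $t>0$ and $t|x|\le\epsilon$. In its direction $S$ has a cylinder of area at least 1 and core holonomy $k(t,x)$, where $k$ is at most the number of squares of $S$. Take $n=\lceil t^3/\epsilon^2\rceil$. In $S_n$ this cylinder has holonomy $(\ell,d)$ with $d^2\le C\ell$, and width at least $c\sqrt\ell/\epsilon$. Paths going once around it are simple. By the local limit theorem their total weight is at least $c/\epsilon$.

*Part 2.* The period lattice is generated by $F_k(1,1)$ and $F_{k+1}(1,-1)$. Any two consecutive vectors
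$$v_l=\big(F_{l+1}F_k+F_lF_{k+1},\ (-1)^lF_{k-l}\big)$$
form a basis. Let $\phi$ be the golden ratio and $T=\phi^{4k/3}$. When $a=l-k/3$ is bounded, the rescaled $v_l$ is
$$\big(\tfrac25\phi^{1+a},\ (-1)^l\phi^{-a}/\sqrt5\big)+o(1).$$
So the rescaled tori converge along residue classes modulo 6. The limits for $k$ and $k+3$ are mirror images and have the same $\mathcal Z$. Apply Theorem B.

*Part 3.* The bound $Z\ge2$ is from [HK]. It also follows from $\det(I-P)=0$, which says that configurations with even and odd numbers of cycles have equal weight.

Fix $w>0$. Take $n\times n'$ tori with $T=(2nn')^{2/3}$ and $n'-n\sim w\sqrt T$. The rescaled tori have area 1, and the primitive period $(n+n',n-n')$ rescales to $(0,-w)+o(1)$. So a subsequence converges to a torus $Y_w$ with periods $(0,w)$ and $(1/w,x_0)$.

By Theorem B we may compute $\mathcal Z(Y_w,0)$ from any approximating sequence. Use tori with an exactly vertical period. By (8), their four signed determinants converge to
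$$\prod_{\kappa\in(2\pi/w)(\mathbb Z+\theta)}\big(1-\zeta e^{-\kappa^2/2w-i\kappa x_0}\big),\qquad\theta\in\{0,\tfrac12\},\quad\zeta=\pm1.$$
As $w\to0$ these products tend to $0,2,1,1$, the first being the untwisted one. Kasteleyn's torus formula says that $2Z$ is the sum of the three twisted determinants minus the untwisted one [KW, §3]. Hence $\mathcal Z(Y_w,0)\to2$. ∎
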